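\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eps}{\varepsilon}

\title{The embedding problem for generalized Baumslag--Solitar groups and tubular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

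\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether one generalized Baumslag--Solitar group (GBS) embeds in another. It rests on a criterion that involves only centralizers and roots of elliptic elements. The algorithm extends to all finite graphs of finitely generated free abelian groups with infinite cyclic edge groups, and in particular to tubular groups. The problem is EXPSPACE-hard already for GBSs. As an application, we decide whether two GBSs are universally equivalent, and we show that this relation is strictly coarser than mutual embeddability.
\end{abstract}

\section{Introduction}

The embedding problem for a class of finitely presented groups asks for an algorithm that takes two groups in the class and determines whether the first is isomorphic to a subgroup of the second. No such algorithm exists in general, and the problem can be difficult even where isomorphism is well understood. Right-angled Artin groups are a familiar example, see \cite{Cas15}.

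For groups acting on trees there is a natural line of attack. A subgroup inherits a splitting, whose graph of groups immerses in that of the ambient group. One can therefore list the splittings of the candidate subgroup and look for an immersion of each of them. This works well when the list is finite. The simplest groups for which it is not finite are found in the following class.

A \textbf{generalized Baumslag--Solitar group} (GBS) is given by a finite graph of groups whose vertex and edge groups are all infinite cyclic, or equivalently by a graph with a non-zero integer at each end of each edge. Levitt \cite{Lev15} determined when $\BS(r,s)$ embeds in $\BS(m,n)$, and which groups embed in $\BS(n,n)$. Dudkin \cite{Dud15} solved the embedding problem when the candidate subgroup is represented by only finitely many reduced labeled graphs, and later described the embeddings between GBSs and right-angled Artin groups \cite{Dud22}. The finiteness hypothesis was characterized by Clay and Forester \cite{CF08}, and it fails already for $\BS(2,4)$. The infinite families of graphs that occur without it are also the main difficulty in the isomorphism problem, see \cite{For06,ACK25,AC26}. To our knowledge, the embedding problem for arbitrary GBSs has remained open. In this paper we solve it.

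\begin{introthm}[Theorem \ref{thm:algorithm} and Proposition \ref{prop:hard}]\label{A}
There is an algorithm that, given two GBS graphs, decides whether the group of the first embeds in the group of the second. This problem is EXPSPACE-hard.
\end{introthm}

\paragraph{A criterion for embedding.} For a GBS group $G$, let $\cC(G)$ be the set of conjugacy classes of non-trivial elliptic elements. Taking powers makes sense in $\cC(G)$. An embedding of a non-solvable GBS group induces a map between these sets, and it can only enlarge centralizers and sets of roots. These evident constraints turn out to be the only ones.

\begin{introthm}[Corollary \ref{cor:intrinsic}]\label{B}
Let $G,H$ be GBS groups, with $G$ non-solvable. Then $G$ embeds in $H$ if and only if there is a map $\varphi:\cC(G)\to\cC(H)$ that commutes with non-zero powers and satisfies the following for all $c\in\cC(G)$.
\begin{enumerate}
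\item If the centralizer of $c$ contains a non-abelian free group, then so does that of $\varphi(c)$.
\item If $c$ lies in a subgroup isomorphic to $\bbZ^2$, then so does $\varphi(c)$.
\item If $p$ is a prime and $c$ has two distinct $p$-th roots, then so does $\varphi(c)$.
\end{enumerate}
\end{introthm}

The map $\varphi$ need not be injective, and no condition is placed on the number of vertices or edges.

\paragraph{Vertex elimination and twisting.} Our starting point is the approach of Ascari, Casals-Ruiz and Kazachkov \cite{ACK25} to the isomorphism problem. They eliminate vertices whose groups are conjugate into other vertex groups, and they study what remains in the \emph{affine representation}, where labels become vectors of prime exponents. We use both ideas. Only the simplest form of elimination is needed, along a single loop; this case goes back to Forester \cite{For06}. We apply it to loops as well as to edges between distinct vertices. The result is a graph in which every edge is either \emph{thin}, and isolated from the other thin edges, or \emph{thick}, with a large centralizer.

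We then show that one such graph is enough. A homomorphism that behaves correctly near each edge becomes injective after twisting along the thick edges. Improving a homomorphism by twists is a classical device, see \cite{Bau62,Sel01}. Here the splitting is not acylindrical, and the twisting elements are chosen generically in non-abelian centralizers. Finally, the conditions near the edges can be expressed in the affine representation by formulas of Presburger arithmetic.

\paragraph{Other vertex groups.} In \cite[Section 8]{ACK25}, a non-cyclic vertex group is encoded by the roots of its incident edge groups. With this encoding our argument applies to a larger class. Recall that a \emph{tubular group} is given by a finite graph of groups with vertex groups $\bbZ^2$ and edge groups $\bbZ$.

\begin{introthm}[Theorem \ref{thm:algorithm}]\label{C}
The embedding problem is decidable for fundamental groups of finite graphs of finitely generated free abelian groups with infinite cyclic edge groups. In particular, it is decidable for tubular groups.
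\end{introthm}

\paragraph{Universal equivalence.} Dudkin \cite{Dud20} proved that two GBSs given by \emph{trees} have the same universal theory if and only if each embeds in the other, and that this can be checked algorithmically. We treat all GBSs. Note that solvability of equations with constants is undecidable in some GBSs, by Gray and Levine \cite{GL26}.

\begin{introthm}[Theorem \ref{thm:universal} and Proposition \ref{prop:example}]\label{D}
There is an algorithm that decides whether two GBSs are universally equivalent. If neither group has a non-trivial elliptic element with centralizer $\bbZ^2$, then they are universally equivalent if and only if each embeds in the other. Without this hypothesis the last statement is false.
\end{introthm}

\paragraph{Guide for the reader.} Section \ref{sec:prelim} collects facts on centralizers and recalls the affine representation. Section \ref{sec:standard} constructs the graphs with thin and thick edges, and Section \ref{sec:twist} contains the twisting argument. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{sec:embed}, and Theorem \ref{D} in Section \ref{sec:universal}. Section \ref{sec:questions} lists some questions.

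\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and record some basic facts. For Bass--Serre theory we refer to \cite{Ser77}.

\subsection{Graphs of groups}

An edge $e$ has a reverse $\ol e$ and a terminal vertex $\tau(e)$. As in \cite{ACK25}, a \textbf{$\bbZ$-graph} is a finite connected graph with a group $G_v$ at each vertex and a \textbf{label} $\psi(e)\in G_{\tau(e)}$ of infinite order for each edge. Its \textbf{universal group} is generated by the vertex groups and the edges, subject to
\[
\ol e=e^{-1},\qquad e\,\psi(e)\,e^{-1}=\psi(\ol e).
\]
Its fundamental group consists of the words $g_0e_1g_1\cdots e_\ell g_\ell$ read along closed paths at a base vertex, where $g_i\in G_{\tau(e_i)}$ for $i\ge1$ and $g_0$ lies in the base vertex group. Every element is represented by a \textbf{reduced} word, meaning that $g_i\notin\gen{\psi(e_i)}$ whenever $e_{i+1}=\ol e_i$. After choosing a maximal tree, we regard the vertex groups as subgroups of the fundamental group. We write $\sim$ for conjugacy.

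A $\bbZ$-graph is \textbf{abelian} if its vertex groups are non-trivial finitely generated free abelian groups. Let $\cA$ be the class of fundamental groups of abelian $\bbZ$-graphs. These groups are torsion-free. At a \textbf{cyclic} vertex, where $G_v\cong\bbZ$, we fix a generator and write labels as integers. A GBS graph is one in which every vertex is cyclic. The end of $e$ at $\tau(e)$ is \textbf{full} if $\psi(e)$ generates $G_{\tau(e)}$.

\subsection{Centralizers and roots}

We use the following standard facts, see \cite{CM87,Pau89}. A group acting on a tree fixes a vertex, fixes an end, preserves a line, or acts \emph{irreducibly}. In the last case it contains the free group $F_2$, and the union of the axes of its hyperbolic elements is the unique minimal invariant subtree. Every finite segment of this subtree lies in an axis, and its space of ends is completely metrizable and has no isolated points. A \emph{half-tree} is a component of the complement of an open edge.

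For the rest of this section, $H\in\cA$ is given by an abelian $\bbZ$-graph $\Delta$ with Bass--Serre tree $T$.

\begin{defn}
For $x\in H\setminus\{1\}$, let $Z(x)$ be the centralizer of $x$, and let $K(x)$ be the center of $Z(x)$. We call $x$ \textbf{large} if $Z(x)$ contains $F_2$. We denote by $B(x)$ the set of primes $p$ such that $x$ has two distinct $p$-th roots, and by $\alpha(x)$ the largest rank of a free abelian subgroup containing $x$.
\end{defn}

Largeness, $B$ and $\alpha$ are invariant under conjugation. An embedding preserves largeness and can only increase $B$ and $\alpha$.

\begin{lem}\label{lem:basic}
The following hold in $H$.
\begin{enumerate}
\item A subgroup that does not act irreducibly on $T$ is solvable of derived length at most $3$.
\item An abelian subgroup containing a hyperbolic element has rank at most $2$, and its elliptic elements form a cyclic group.
\item A large element is elliptic, and it fixes an edge at every vertex that it fixes.
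\item If $y^p=x\ne1$ with $p$ prime, then $p\in B(x)$ if and only if $y\notin K(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
A subgroup fixing a vertex is abelian. A subgroup fixing an end maps to $\bbZ$ with locally cyclic kernel. A subgroup preserving a line maps to the infinite dihedral group with cyclic kernel. This proves (1). The centralizer of a hyperbolic element acts by translations on its axis, with cyclic kernel. This gives (2), and shows that large elements are elliptic. If $x$ is large, then $Z(x)$ preserves the subtree $\Fix(x)$, which therefore is not a single vertex. This proves (3).

All roots of $x$ lie in $Z(x)$. If $y\notin K(x)$, then a conjugate of $y$ in $Z(x)$ is a second root. If $y\in K(x)$, then any $p$-th root $y'$ commutes with $y$, so $(y'y^{-1})^p=1$ and $y'=y$.
\end{proof}

For a large element $x$, let $T_x\subseteq\Fix(x)$ be the minimal subtree of $Z(x)$, and let $\Lambda_x$ be its space of ends.

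\begin{lem}\label{lem:large}
Let $x\in H$ be large.
\begin{enumerate}
\item $K(x)$ is the pointwise stabilizer of $T_x$ in $H$. In particular it is cyclic.
\item If $h\in H\setminus K(x)$, then the set of ends in $\Lambda_x$ fixed by $h$ is closed and nowhere dense.
\item If the half-trees $D,D'$ of $T$ both contain ends from $\Lambda_x$, then $z(T\setminus D)\subseteq D'$ for some $z\in Z(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A central element of $Z(x)$ acts by translations on every axis in $T_x$. There are several axes, so it is elliptic and fixes them all pointwise. Conversely, the pointwise stabilizer of $T_x$ is a cyclic group containing $x$. It is normalized by $Z(x)$, and hence centralized by it.

(2) The set is closed. If it has non-empty interior, then $h$ fixes a half-tree $E$ of $T_x$ pointwise. The pointwise stabilizer $A$ of $E$ is cyclic and contains $x$. Choose $z\in Z(x)$ whose axis contains the edge defining $E$, with $zE\subseteq E$. The half-trees $z^{-i}E$, $i\ge0$, contain $E$ and exhaust $T_x$. The pointwise stabilizer $z^{-i}Az^i$ of $z^{-i}E$ is a subgroup of $A$ in which $\gen x$ has the same finite index as in $A$. So it equals $A$, and $h$ fixes $T_x$. This contradicts (1).

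(3) Choose distinct ends from $\Lambda_x$, one in $D$ and one in $D'$. A long segment of the line joining them lies in the axis of some $z_0\in Z(x)$. Replacing $z_0$ by its inverse if necessary, its repelling end is in $D$ and its attracting end is in $D'$. A high power of $z_0$ has the required property.
\end{proof}

\subsection{The affine representation}

For each vertex group, choose a generator of every maximal cyclic subgroup that contains a label. These finitely many elements are the \textbf{directions} of $\Delta$. At a cyclic vertex we take the fixed generator. A \textbf{point} is an element $r^k$ of a vertex group, where $r$ is a direction and $k\ne0$; we call $k$ its \textbf{exponent}. A \textbf{step} replaces a point $\psi(e)^j$ by $\psi(\ol e)^j$.

\begin{lem}\label{lem:points}
An element of a vertex group is conjugate to a point $x$ if and only if it is a point obtained from $x$ by a sequence of steps. Every element of $H$ with a large power is conjugate to a point.
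\end{lem}
\begin{proof}
If $x$ fixes two vertices of $T$, then it fixes the path between them. Since the vertex groups are abelian, $x$ determines a well-defined element of the vertex group at each vertex of this path. Consecutive elements differ by a step. This proves the first claim, the other implication being clear. If $y^m$ is large, then $y$ is conjugate into a vertex group. There a power of $y$ is a power of a label, by Lemma \ref{lem:basic}(3), so this conjugate of $y$ is a point.
\end{proof}

Let $\Pi$ be a finite set of primes containing those that divide the exponents of the labels. A \textbf{$\Pi$-number} is an integer $\pm\prod_{p\in\Pi}p^{k_p}$; we record it by its sign and the vector $(k_p)$. Every $k\ne0$ factors as $k=k_\Pi k'$, where $k_\Pi$ is a $\Pi$-number and $k'>0$ has no prime factor in $\Pi$. By Lemma \ref{lem:points},
\begin{equation}\label{eq:foreign}
r^k\sim s^l\iff k'=l'\ \text{ and }\ r^{k_\Pi}\sim s^{l_\Pi}.
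\end{equation}
The next result is known, compare \cite[Section 3]{ACK25}. We need it with both points varying, so we include a proof.

\begin{prop}\label{prop:presburger}
For directions $r,s$, one can compute a Presburger formula defining the set of pairs of $\Pi$-numbers $(k,l)$ with $r^k\sim s^l$.
\end{prop}
\begin{proof}
Take the free commutative monoid on the directions, the primes in $\Pi$, and a symbol $\sigma$ for the sign. Write each point as a vector in this monoid. By Lemma \ref{lem:points}, conjugacy of points is given by the congruence $\equiv$ generated by $2\sigma\equiv0$ and the relations $\psi(e)\equiv\psi(\ol e)$. Every congruence on $\bbN^d$ is a semilinear subset of $\bbN^{2d}$ \cite{ES69}, and semilinear sets are effectively Presburger definable \cite{GS66}.

It remains to compute this set. A linear set $(u_0,w_0)+\sum_i\bbN(u_i,w_i)$ is contained in $\equiv$ if and only if $u_0\equiv w_0$ and $u_0+u_i\equiv w_0+w_i$ for all $i$. Indeed, these relations give $u_0+u_i\equiv u_0+w_i$, so the summands $u_i$ can be replaced by $w_i$ one at a time. Hence we can enumerate the semilinear sets contained in $\equiv$. For each of them we decide, in Presburger arithmetic, whether it is a congruence containing the defining relations. The first one that passes this test equals $\equiv$.
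\end{proof}

\section{Standard graphs}\label{sec:standard}

In this section we use vertex elimination to put an abelian $\bbZ$-graph in a form from which largeness, $B$ and $\alpha$ can be read off.

\subsection{Thin and thick edges}

\begin{defn}
An edge is \textbf{thin} in the following two cases, and \textbf{thick} otherwise.
\begin{enumerate}
\item It is a loop at a cyclic vertex, giving a relation $tat^{-1}=a^n$ where $a$ is the generator, and every label of another edge at this vertex has a prime factor that does not divide $n$. We call it a \textbf{thin loop of ratio $n$}, and we call it \textbf{ascending} if $|n|\ge2$.
\item It joins two distinct cyclic vertices, both its labels are $\pm2$, and no label of another edge at either vertex divides $2$. We call it a \textbf{thin segment}.
\end{enumerate}
\end{defn}

It follows from the definition that distinct thin edges have no common vertex. Delete the thick edges, and call the fundamental groups of the components the \textbf{pieces}. A piece is a vertex group, or $\BS(1,n)$, or the Klein bottle group $\gen{a,b\mid a^2=b^2}\cong\BS(1,-1)$. All pieces are solvable.

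\begin{defn}
An abelian $\bbZ$-graph is \textbf{standard} if every edge with a full end is a loop, and if whenever a vertex carries exactly one loop with a full end, that loop is thin.
\end{defn}

\begin{prop}\label{prop:standard}
There is an algorithm that transforms an abelian $\bbZ$-graph into a standard one with the same fundamental group and the same elliptic elements. It takes GBS graphs to GBS graphs.
\end{prop}
\begin{proof}
We use three well-known moves, which preserve the group and the elliptic elements; see \cite{For06} and \cite[Section 8]{ACK25}. A \emph{contraction} collapses an edge that has a full end and is not a loop. The other two apply at a vertex with a loop $tat^{-1}=a^n$. An \emph{induction} multiplies all labels of other edges at the vertex by a divisor of a power of $n$. A \emph{slide} replaces one such label $nm$ by $m$.

Contract edges as long as possible. Suppose that a vertex $v$ then carries exactly one loop with a full end, say $tat^{-1}=a^n$, and that this loop is not thin. Then another edge $e$ has a label $k$ at $v$ that divides $n^j$ for some $j$. Apply induction with factor $n^j/k$, and slide this end $j$ times. Its label becomes $1$.

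If $e$ is not a loop, we contract it, which eliminates $v$, and we start again. If $e$ is a loop, then $v$ now carries two loops with a full end. In this case no other end has become full, and nothing has changed at the other vertices. So each round either lowers the number of vertices, or preserves it and lowers the number of vertices violating the second condition. The procedure terminates.
\end{proof}

\begin{prop}\label{prop:thick}
Let $e$ be a thick edge of a standard graph. Then $\psi(e)$ is large and $K(\psi(e))=\gen{\psi(e)}$.
\end{prop}
\begin{proof}
Let $\eps$ be a lift of $e$ to the Bass--Serre tree, with stabilizer $C=\gen c$. By Lemma \ref{lem:large}(1), it is enough to show that $c$ is large and that $\eps$ lies on the axis of an element of $Z(c)$.

Suppose first that $e$ has a full end. Then $e$ is one of at least two loops with a full end at a vertex $v$. Write the corresponding relations as $tat^{-1}=a^n$ for $e$, and $sas^{-1}=a^l$ for the other loop. Let $\tilde v$ be the lift of $v$ with stabilizer $\gen a$. We may take $\eps=[\tilde v,t^{-1}\tilde v]$ and $c=a$. The elements $t^{-i}s^{-1}t^is$, for $i=1,2$, centralize $a$. They generate $F_2$, since their images in the fundamental group of the underlying graph do not commute. The axis of $t^{-1}s^{-1}ts$ contains $\eps$.

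Suppose now that neither end of $e$ is full. Let $A,A'$ be the stabilizers of the endpoints of $\eps$. Then $A*_CA'\le Z(c)$, and $\eps$ lies on the axis of $aa'$ for all $a\in A\setminus C$ and $a'\in A'\setminus C$. The amalgam contains $F_2$ unless $C$ has index $2$ on both sides. In that remaining case $A$ and $A'$ are cyclic. The amalgam then preserves a unique line $L$, and fixes no vertex and no end. It suffices to find an element of $Z(c)$ that does not preserve $L$.

Since $e$ is not a thin segment, one of its ends shares its vertex with a different edge end whose label divides $2$. (If $e$ is a loop, take its other end.) Lift this end to an edge $\eps'$ at an endpoint $u$ of $\eps$. Then $c$ fixes $\eps'$, and $\eps'$ is not in $L$. Let $u'$ be its other endpoint.

If the end of $\eps'$ at $u'$ is not full, then the stabilizer of $u'$, which lies in $Z(c)$, contains an element that moves $u$. As $u$ is the projection of $u'$ to $L$, this element does not preserve $L$. If the end at $u'$ is full, then $\eps'$ lifts a loop. When the label at $u$ is $\pm2$, we use the other end of this loop and return to the previous case. When it is $\pm1$, the square of the stable letter centralizes $c$ and has an axis through $\eps'$, so it does not preserve $L$.
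\end{proof}

\subsection{Reading the invariants from the graph}

\begin{defn}
For a thick edge $e$, let $P(e)$ be the set of primes $p$ such that, at one of the two ends of $e$, the label is a $p$-th power in the vertex group, or the vertex carries a thin loop whose ratio is divisible by $p$. Set $P(e)=\{2\}$ for a thin segment and $P(e)=\emptyset$ for a thin loop.
\end{defn}

\begin{lem}\label{lem:P}
In a standard graph, $P(e)\subseteq B(\psi(e))$ for every edge $e$. If $e$ is thick and $\psi(e)$ is a $p$-th power in the piece containing it, then $p\in P(e)$.
\end{lem}
\begin{proof}
For thin edges the first claim is clear. Let $e$ be thick and $p\in P(e)$. Then $\psi(e)$ has a $p$-th root; in the case of a thin loop, $t^{-1}a^{mn/p}t$ is a $p$-th root of $a^m$. This root is not in $\gen{\psi(e)}=K(\psi(e))$, so Lemma \ref{lem:basic}(4) applies.

For the second claim, let $\psi(e)=a^m$ lie in a piece that is not a vertex group. In $\BS(1,n)=\bbZ[1/n]\rtimes\gen t$, a $p$-th root of $a^m$ lies in $\bbZ[1/n]$, so $p$ divides $mn$. In $\gen{a,b\mid a^2=b^2}$, the homomorphism $a,b\mapsto1\in\bbZ$ shows that $p$ divides $m$.
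\end{proof}

\begin{prop}\label{prop:invariants}
Let $x\ne1$ be an elliptic element in the group of a standard graph.
\begin{enumerate}
\item $x$ is large if and only if $x\sim\psi(e)^k$ for some thick edge $e$ and some $k$.
\item $p\in B(x)$ if and only if $x\sim\psi(e)^k$ for some $e$ and $k$ with $p\in P(e)$ and $p\nmid k$.
\item For $d\ge2$, we have $\alpha(x)\ge d$ if and only if either $x$ is conjugate into a vertex group of rank at least $d$, or $d=2$ and $x\sim\psi(e)^k$ for some $k$ and some edge $e$ that is not an ascending thin loop.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Powers of large elements are large. Conversely, if $\Fix(x)$ contains no lift of a thick edge, then $Z(x)$ lies in a conjugate of a piece and is solvable.

(2) Let $p\in P(e)$ and $p\nmid k$. By Lemma \ref{lem:P}, $\psi(e)$ has distinct $p$-th roots $y,y'$. Then $y^k,y'^k$ are $p$-th roots of $\psi(e)^k$, and they are distinct because $p$ and $k$ are coprime.

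Conversely, let $y\ne y'$ be $p$-th roots of $x$. They are elliptic. Their fixed trees are disjoint, since roots are unique in the vertex groups. Let $u_0,u_1,\dots$ be the vertices of the path from $\Fix(y)$ to $\Fix(y')$. This path is fixed by $x$. Write $x=c^k$, where $c$ generates the stabilizer of $[u_0,u_1]$, and let $e$ be the image of this edge. We have $p\nmid k$, as otherwise $y=c^{k/p}$ would fix $u_1$. From $y^p=c^k$ it follows that $c$ is a $p$-th power in the stabilizer of $u_0$. So $p\in P(e)$, and we are done, unless $e$ is a thin loop.

In that case the label at $u_0$ is $\pm n$, where $n$ is the ratio. Thus $p\mid n$, and the stabilizer of $u_1$ is $\gen c$. This group contains no $p$-th root of $x$, so the path continues to a vertex $u_2$. The stabilizer of $[u_1,u_2]$ is $\gen{c^m}$ with $m\mid k$, so $p\nmid m$. Every lift of the loop at $u_1$, other than $[u_0,u_1]$, has stabilizer $\gen{c^n}$. Hence $[u_1,u_2]$ lifts another edge $e'$, which is thick because thin edges are disjoint. Now $p\in P(e')$ and $x=(c^m)^{k/m}$, as required.

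(3) The label of an edge that is not an ascending thin loop lies in a copy of $\bbZ^2$, by Proposition \ref{prop:thick} or by inspection of the pieces. So the condition is sufficient. For $d\ge3$ it is necessary by Lemma \ref{lem:basic}(2). If it fails for $d=2$, then $\Fix(x)$ is a single cyclic vertex or consists of lifts of one ascending thin loop. Then $Z(x)$ is cyclic or lies in $\BS(1,n)$ with $|n|\ge2$, so it contains no $\bbZ^2$.
\end{proof}

\section{Twisting}\label{sec:twist}

In this section we show how to improve a homomorphism without changing it on the vertex groups. Throughout, $H\in\cA$ has Bass--Serre tree $T$.

\begin{lem}\label{lem:solvable}
Every finitely generated solvable subgroup $S\le H$ preserves a subtree $Y$ such that $\Fix(x)\cap Y$ has at most two ends for all $x\in S\setminus\{1\}$.
\end{lem}
\begin{proof}
If $S$ fixes a vertex or preserves a line, take that for $Y$. Otherwise $S$ fixes an end $\omega$. As $S$ is finitely generated, it contains a hyperbolic element. So $S=A\rtimes\gen t$, where $A$ is the set of elliptic elements of $S$ and $t$ is hyperbolic.

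Let $\eps_i$, $i\in\bbZ$, be the edges of the axis of $t$, converging to $\omega$ as $i\to+\infty$. Their stabilizers $A_i$ in $S$ form an increasing chain of cyclic groups with union $A$. In particular $A$ is abelian. Conjugation by $t$ shifts this chain. The chain is not constant, since $S$ does not preserve the axis. Therefore $\bigcap_iA_i=1$.

Let $Y$ be the union of the $A$-translates of the axis. It is an $S$-invariant subtree, and the stabilizer of $a\eps_i$ in $S$ is $A_i$ for all $a\in A$. A ray in $Y$ that does not converge to $\omega$ contains edges $a_i\eps_i$ with $i\to-\infty$. So no non-trivial element of $S$ fixes it.
\end{proof}

\begin{prop}[Twisting]\label{prop:twist}
Consider a $\bbZ$-graph with finitely generated solvable vertex groups $S_v$, and a homomorphism $f$ from its universal group to $H$. Suppose that $x_e:=f(\psi(e))$ is large for every edge $e$. Then there is a homomorphism $f'$ from the universal group to $H$ that agrees with $f$ on the vertex groups and has the following property. If $g=s_0e_1s_1\cdots e_\ell s_\ell$ is a word along a closed path with $\ell\ge1$, and
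\[
f(s_i)\notin K(x_{e_i})\quad\text{whenever } e_{i+1}=\ol e_i,
\]
then $f'(g)\ne1$.
\end{prop}
\begin{proof}
Let $Y_v$ be the subtree given by Lemma \ref{lem:solvable} for $f(S_v)$. For an edge $e$ with $\tau(e)=v$, put $L_e=f(S_v)\cap K(x_e)$. This group contains $x_e$.

STEP 1: \emph{Choice of ends.} For the edges $e$ with $\tau(e)=v$, we choose in turn ends $\xi_e\in\Lambda_{x_e}$ such that:
\begin{itemize}
\item $\xi_e$ is not an end of $Y_v$;
\item the stabilizer of $\xi_e$ in $f(S_v)$ is $L_e$;
\item the ends $\xi_e$ lie in distinct $f(S_v)$-orbits.
\end{itemize}
The first condition excludes at most two ends, since $x_e$ fixes $T_{x_e}$. The second excludes countably many closed nowhere dense sets, by Lemma \ref{lem:large}(2). The third excludes countably many ends. So the choice is possible by Baire's theorem.

STEP 2: \emph{Choice of half-trees.} Let $\eps_e^1,\eps_e^2,\dots$ be the edges of the ray from $Y_v$ to $\xi_e$. The group $L_e$ fixes this ray. Let $D_e$ be the half-tree defined by $\eps_e^R$ that contains $\xi_e$. It is disjoint from $Y_v$. We claim that, for $R$ large, the half-trees
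\begin{equation}\label{eq:halftrees}
sD_e,\qquad \tau(e)=v,\quad s\in f(S_v)/L_e,
\end{equation}
are pairwise disjoint.

They are all at the same distance from $Y_v$. So if $sD_e$ meets $D_{e'}$, then $s\eps_e^i=\eps_{e'}^i$ for all $i\le R$. The elements $s\in f(S_v)$ with $s\eps_e^1=\eps_{e'}^1$ lie in finitely many cosets $sL_e$, because the stabilizer of $\eps_e^1$ is cyclic and contains $L_e\ne1$. For each such coset we have $s\xi_e\ne\xi_{e'}$, unless $e=e'$ and $s\in L_e$. The claim follows once $R$ exceeds the lengths of finitely many common initial segments.

STEP 3: \emph{Choice of twists.} Pick one edge $e$ from each pair $\{e,\ol e\}$. The element $f(e)$ conjugates $x_e$ to $x_{\ol e}$, so both $D_e$ and $f(e)^{-1}D_{\ol e}$ contain ends from $\Lambda_{x_e}$. By Lemma \ref{lem:large}(3), there is $z\in Z(x_e)$ such that $f'(e):=f(e)z$ satisfies
\begin{equation}\label{eq:ping}
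f'(e)(T\setminus D_e)\subseteq D_{\ol e}.
\end{equation}
This defines a homomorphism $f'$ that agrees with $f$ on the vertex groups. Taking complements shows that \eqref{eq:ping} also holds with $e$ and $\ol e$ exchanged.

STEP 4: \emph{Ping-pong.} Let $g$ be as in the statement, based at $v$, and let $y$ be a vertex of $Y_v$. Then $f(s_\ell)y\notin D_{e_\ell}$, so $f'(e_\ell s_\ell)y\in D_{\ol e_\ell}$ by \eqref{eq:ping}. For $1\le i<\ell$, the hypothesis on $g$ and the disjointness of \eqref{eq:halftrees} show that $f(s_i)D_{\ol e_{i+1}}$ is disjoint from $D_{e_i}$. Hence $f'(e_is_i)$ maps $D_{\ol e_{i+1}}$ into $D_{\ol e_i}$. It follows that $f'(g)y\in f(s_0)D_{\ol e_1}$, which is disjoint from $Y_v$. So $f'(g)\ne1$.
\end{proof}

\section{The embedding problem}\label{sec:embed}

In this section $G,H\in\cA$ are given by standard graphs $\Gamma,\Delta$. By Proposition \ref{prop:thick}, $G$ is non-solvable exactly when $\Gamma$ has a thick edge. Otherwise $G$ is a single piece.

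\subsection{The criterion}

\begin{lem}\label{lem:piece}
Let $n\ne0,1$. A homomorphism from $\BS(1,n)$ to a torsion-free group is injective if its image is non-abelian.
\end{lem}
\begin{proof}
Write $\BS(1,n)=A\rtimes\gen t$ with $A=\bbZ[1/n]$. If the kernel meets $A$ non-trivially, then it contains $A$, and the image is cyclic. So the kernel meets $A$ trivially, and hence centralizes it. For $|n|\ge2$ the centralizer of $A$ is $A$, and we are done. For $n=-1$, a non-trivial element of the kernel has the form $k=at^{2j}$ with $a\in A$ and $j\ne0$. The kernel then contains $k\cdot tkt^{-1}=t^{4j}$, and therefore $t$. So the image is cyclic, a contradiction.
\end{proof}

\begin{defn}\label{def:admissible}
An \textbf{assignment} associates a point $x_r$ of $\Delta$ to each direction $r$ of $\Gamma$. For an edge with $\psi(e)=r^m$ we write $x_e=x_r^m$. The assignment is \textbf{admissible} if:
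\begin{enumerate}
\item[\rm(A1)] $x_e\sim x_{\ol e}$ for every edge $e$;
\item[\rm(A2)] $P(e)\subseteq B(x_e)$ for every edge $e$, and $x_e$ is large if $e$ is thick;
\item[\rm(A3)] every abelian piece has an embedding in $H$ that sends each of its directions $r$ to a conjugate of $x_r$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:criterion}
Suppose that $G$ is non-solvable. Then $G$ embeds in $H$ if and only if there is an admissible assignment.
\end{thm}
\begin{proof}
Let $f$ be an embedding. Every piece meets a thick edge, so every direction $r$ of $\Gamma$ has a large power. By Lemma \ref{lem:points}, $f(r)$ is conjugate to a point $x_r$. Conditions (A1) and (A3) are clear, and (A2) follows from Proposition \ref{prop:thick} and Lemma \ref{lem:P}.

Conversely, take an admissible assignment. We first define an embedding $f$ of each piece, sending each direction $r$ to a conjugate of $x_r$. For abelian pieces this is (A3). For a thin loop $tat^{-1}=a^n$ with $n\ne1$, condition (A1) provides a homomorphism with $f(a)=x_a$. It is injective by Lemma \ref{lem:piece}.

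For a thin segment, choose signs so that the relation is $a^2=b^2$. By (A1) we can choose $f(a)\sim x_a$ and $f(b)\sim x_b$ with the same square $x$. Since $2\in B(x)$, Lemma \ref{lem:basic}(4) gives $f(b)\notin K(x)$. After conjugating $f(b)$ by an element of $Z(x)$ if necessary, we have $f(a)\ne f(b)$. These two elements have the same square in a torsion-free group, so they do not commute. Lemma \ref{lem:piece} applies again.

Collapse the thin edges of $\Gamma$. This gives a $\bbZ$-graph for $G$ whose vertex groups are the pieces. By (A1), $f$ extends to its universal group. By (A2), each $f(\psi(e))$ is large. We claim that
\begin{equation}\label{eq:tight}
f(S)\cap K(f(\psi(e)))=\gen{f(\psi(e))},
\end{equation}
where $S$ is the piece containing $\psi(e)$. The left-hand side is cyclic. If it were bigger than the right-hand side, it would contain a $p$-th root $f(s)$ of $f(\psi(e))$, with $p$ prime and $s\in S$. Then $s^p=\psi(e)$, so $p\in P(e)\subseteq B(x_e)$ by Lemma \ref{lem:P}. This contradicts Lemma \ref{lem:basic}(4).

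By \eqref{eq:tight} and injectivity on the pieces, every reduced word containing an edge satisfies the hypothesis of Proposition \ref{prop:twist}. The resulting homomorphism $f'$ is therefore injective on $G$.
\end{proof}

Next we make (A3) explicit. Recall that an abelian piece is either a vertex group or the group of a thin loop of ratio $1$.

\begin{lem}\label{lem:A3}
Let $S$ be an abelian piece with directions $r_1,\dots,r_s$.
\begin{enumerate}
\item If $s=1$, then {\rm(A3)} holds for $S$ if and only if $\alpha(x_{r_1})\ge\operatorname{rank}S$.
\item If $s\ge2$, then {\rm(A3)} holds for $S$ if and only if there are a vertex $w$ of $\Delta$ and points $d_i^{k_i}\sim x_{r_i}$ at $w$ such that $r_i\mapsto d_i^{k_i}$ extends to an embedding $S\to H_w$.
\item For fixed $w$ and directions $d_1,\dots,d_s$, the existence of this extension is either impossible, or equivalent to a computable finite system of linear congruences in the $k_i$ and equations $k_j=\lambda k_i$ with $\lambda\in\bbQ\setminus\{0\}$.
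\end{enumerate}
\end{lem}
\begin{proof}
(1) The element $r_1$ is part of a basis of $S$. Send the rest of the basis to elements that, together with $x_{r_1}$, are independent in an abelian subgroup. The converse is clear.

(2) The image of an embedding as in (A3) contains two independent elliptic elements. By Lemma \ref{lem:basic}(2) it contains no hyperbolic element, so it is conjugate into a vertex group $H_w$. There the images of the $r_i$ are points, by Lemma \ref{lem:points}.

(3) We write the groups additively. Choose $I$ so that $(r_i)_{i\in I}$ is a basis of the subspace $W\subseteq S\otimes\bbQ$ spanned by all the $r_i$. It is necessary that $\operatorname{rank}S\le\operatorname{rank}H_w$, that the $d_i$ with $i\in I$ are independent, and that they span the other $d_j$ over $\bbQ$. Assume this. For $j\notin I$ write $r_j=\sum_{i\in I}\mu_{ji}r_i$ and $d_j=\sum_{i\in I}\nu_{ji}d_i$.

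The rule $r_i\mapsto k_id_i$ extends linearly to $W$ exactly when $\nu_{ji}k_j=\mu_{ji}k_i$ for all $i\in I$ and $j\notin I$. Each of these equations is trivial, has no solution in non-zero integers, or has the stated form. The linear extension is injective. It maps $S\cap W$ into $H_w$ exactly when finitely many linear congruences hold. Finally, $S\cap W$ is a direct summand of $S$, so the rank inequality allows us to extend the embedding to $S$.
\end{proof}

\begin{cor}\label{cor:intrinsic}
Theorem \ref{B} holds.
\end{cor}
\begin{proof}
Any two non-trivial elliptic elements of a GBS group have a common power. So in a non-solvable GBS group they are exactly the elements with a large power. An embedding $G\to H$ therefore induces a map $\varphi$, which has the three properties.

Conversely, given $\varphi$, pass to standard graphs and choose $x_r\in\varphi([r])$ for each direction $r$. Condition (A1) holds because $\varphi$ commutes with powers. Condition (A2) follows from properties (1) and (3), Proposition \ref{prop:thick} and Lemma \ref{lem:P}. Every abelian piece has one direction and rank at most $2$, so (A3) follows from property (2) and Lemma \ref{lem:A3}(1).
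\end{proof}

As an illustration we describe the GBS subgroups of $\BS(2,3)$ and of its analogues. The \emph{modulus} of a closed path in a GBS graph is the product of the ratios $\psi(e)/\psi(\ol e)$ along it.

\begin{cor}\label{cor:pq}
Let $p\ne q$ be primes. A non-solvable GBS group with standard graph $\Gamma$ embeds in $\BS(p,q)$ if and only if all labels of $\Gamma$ are $\{p,q\}$-numbers and all moduli are powers of $p/q$.
\end{cor}
\begin{proof}
The graph of $\BS(p,q)$ is one thick loop $e$, with $P(e)=\{p,q\}$. For $\{p,q\}$-numbers $k,l$, we have $a^k\sim a^l$ exactly when $k/l$ is a power of $p/q$. In an admissible assignment, (A1) forces the condition on moduli. In particular thin loops have ratio $1$, and (A2) gives the condition on the other labels.

Conversely, choose $\{p,q\}$-numbers divisible by $pq$ as exponents, in such a way that $x_e=x_{\ol e}$ along a maximal tree. The condition on moduli gives (A1). By Proposition \ref{prop:invariants}, every point $x$ with such an exponent is large and has $B(x)=\{p,q\}$ and $\alpha(x)=2$. So (A2) and (A3) hold.
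\end{proof}

\subsection{The algorithm}

\begin{lem}\label{lem:systems}
There is an algorithm that, given $\Delta$, decides whether a finite system of conditions of the following forms has a solution in non-zero integers $k_1,\dots,k_t$:
\begin{enumerate}
\item $d^{mk_i}\sim d'^{\,m'k_j}$, for given directions $d,d'$ of $\Delta$ and given $m,m'\ne0$;
\item $p\nmid k_i$, for a given prime $p$;
\item $k_j=\lambda k_i$, for a given $\lambda\in\bbQ\setminus\{0\}$;
\item linear congruences.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N\ge2$ be divisible by all the moduli in (4), and by every prime that occurs in (1)--(3) or in the exponent of a label of $\Delta$. Let $k_i'$ be the largest positive divisor of $k_i$ coprime to $N$. By \eqref{eq:foreign}, conditions (1)--(3) involve the $k_i'$ only through equalities $k_i'=k_j'$. Condition (4) involves them only modulo $N$. So a solution remains a solution when every factor $k_i'$ is replaced by its least positive residue modulo $N$.

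We may thus restrict to $\Pi$-numbers, where $\Pi$ is the set of primes up to $N$. For these, all the conditions are effectively Presburger definable. For (1) this is Proposition \ref{prop:presburger}. For (2) and (3) it is clear. For (4) it holds because each sequence $p^j\bmod N$ is eventually periodic. Presburger arithmetic is decidable.
\end{proof}

\begin{thm}\label{thm:algorithm}
There is an algorithm that, given abelian $\bbZ$-graphs for $G$ and $H$, decides whether $G$ embeds in $H$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:standard} we may assume that the graphs are standard. Suppose first that $G$ is non-solvable. There are finitely many choices for the directions of the points $x_r$. There are also finitely many choices for the edges, vertices and directions whose existence is required in Proposition \ref{prop:invariants} and Lemma \ref{lem:A3}. Here we use that a point conjugate into a vertex group is conjugate to a point at that vertex. For each choice, admissibility is a system as in Lemma \ref{lem:systems}. We conclude by Theorem \ref{thm:criterion}.

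Now let $G$ be a single piece. The group $\bbZ$ always embeds. For $d\ge2$, the group $\bbZ^d$ embeds exactly when $\Delta$ has a vertex of rank at least $d$, or $d=2$ and $\Delta$ has an edge that is not an ascending thin loop. This follows from Lemma \ref{lem:basic}(2) and Proposition \ref{prop:invariants}(3), since a standard graph with only cyclic vertices and ascending thin loops represents $\bbZ$ or $\BS(1,n)$ with $|n|\ge2$.

For $|n|\ge2$, Lemma \ref{lem:piece} shows that $\BS(1,n)$ embeds exactly when $txt^{-1}=x^n$ for some $x,t\in H$ with $x\ne1$. Comparing translation lengths, such an $x$ fixes a vertex $u$. The abelian stabilizer of $u$ does not contain $t$, and $x^n$ fixes the path $[u,tu]$. So $x$ is conjugate to a point, and Lemma \ref{lem:systems} applies.

Finally, the Klein bottle group embeds exactly when some point is conjugate to its inverse, or $2\in P(e)$ for some edge $e$ of $\Delta$. Either condition is sufficient by Lemmas \ref{lem:piece} and \ref{lem:P}. Conversely, let $y\ne y'$ have the same square. If they are elliptic, apply Proposition \ref{prop:invariants}(2). If they are hyperbolic, they act on their common axis by the same translation. Then $y^{-1}y'$ fixes the axis, so it is conjugate to a point, and $y$ conjugates it to its inverse.
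\end{proof}

\subsection{A lower bound}

Mayr and Meyer \cite{MM82} proved that it is EXPSPACE-hard to decide, given a finite presentation of a commutative semigroup and two words, whether the words are equal in the semigroup. Wei\ss{} \cite{Wei16} deduced the same for the uniform conjugacy problem in GBSs. We adapt his reduction, adding an edge that controls the image of a generator.

\begin{prop}\label{prop:hard}
The embedding problem for GBS graphs is EXPSPACE-hard.
\end{prop}
\begin{proof}
Identify the generators of the semigroup with the first primes $p_1,\dots,p_d\ge5$, and identify words with integers. Let the relations be $l_i=m_i$, let the two words be $u,u'$, and put $M=3p_1\cdots p_d$. Both $\Gamma$ and $\Delta$ have two vertices, with generators $a,b$, joined by an edge with labels $(M,M)$. At $a$, the graph $\Gamma$ has one loop with labels $(2u,2u')$. The graph $\Delta$ has loops at $a$ with labels $(2l_i,2m_i)$, $(2u,2u)$ and $(2u',2u')$. These graphs can be computed in polynomial time. They are standard, and all their edges are thick.

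If $u=u'$ in the semigroup, then $a^{2u}\sim a^{2u'}$ in $H$, and the assignment $x_a=a$, $x_b=b$ is admissible.

Conversely, take an admissible assignment, and let $k$ be the exponent of $x=x_a$. Steps in $\Delta$ preserve the $2$-adic valuation of exponents. Since $2\in B(x^{2u})$, Proposition \ref{prop:invariants}(2) shows that $x^{2u}$ is conjugate to an odd power of the label of a loop. So $k$ is odd. The only points conjugate to $x^M$ are then $a^{kM}$ and $b^{kM}$. As $B(x^M)$ contains every prime dividing $M$, the same proposition shows that $k$ is coprime to $M$.

In particular $3\nmid2uk$, so every sequence of steps starting from $x^{2u}$ uses only loops. Hence $x=a^k$, and $a^{2uk}$ is joined to $a^{2u'k}$ by steps along loops. Since $k$ is coprime to all labels, $u=u'$ in the semigroup.
\end{proof}

\section{Universal equivalence}\label{sec:universal}

In this section $G$ and $H$ are GBS groups with standard graphs $\Gamma$ and $\Delta$. We say that $H$ \textbf{discriminates} $G$ if, for every finite $\Sigma\subseteq G\setminus\{1\}$, some homomorphism $G\to H$ kills no element of $\Sigma$. As $G$ is finitely presented, this means that every existential sentence true in $G$ is true in $H$. So $G$ and $H$ are universally equivalent exactly when each discriminates the other.

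Call a vertex of $\Gamma$ \textbf{flat} if it carries a thin loop of ratio $1$. Its generator $a$ fixes only the axis of the stable letter $t$, so $Z(a)=\gen{a,t}\cong\bbZ^2$. Injectivity on this piece cannot be enforced by finitely many inequations, and we replace (A3) by an approximate condition.

\begin{defn}
An assignment satisfying {\rm(A1)} and {\rm(A2)} is \textbf{$N$-admissible} if, for every flat vertex with generator $a$, there is $y\in Z(x_a)$ whose order modulo $K(x_e)$ exceeds $N$ for every thick edge $e$ ending at that vertex.
\end{defn}

\begin{prop}\label{prop:discriminate}
Suppose that $G$ is non-solvable. Then $H$ discriminates $G$ if and only if there is an $N$-admissible assignment for every $N$.
\end{prop}
\begin{proof}
Suppose that $H$ discriminates $G$, and fix $N$. Choose $f:G\to H$ that kills none of the following finitely many elements:
\begin{itemize}
\item for each thick edge $e$, the element $\psi(e)$ and a chosen non-trivial element of the third derived subgroup of $Z(\psi(e))$;
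\item for each edge $e$ and each $p\in P(e)$, the quotient of two chosen distinct $p$-th roots of $\psi(e)$;
\item for each flat piece $\gen{a,t}$, each thick edge $e$ ending in it and each $1\le i\le N$, a chosen non-trivial commutator $[t^i,z]$ with $z\in Z(\psi(e))$.
\end{itemize}
These elements exist by Proposition \ref{prop:thick} and Lemma \ref{lem:P}. By Lemma \ref{lem:basic}(1), $f(\psi(e))$ is large for every thick $e$. So each $f(r)$ is conjugate to a point $x_r$, and (A1) and (A2) hold. The appropriate conjugate of $f(t)$ serves as $y$.

Conversely, let $\Sigma\subseteq G\setminus\{1\}$ be finite. Write its elements as reduced words in the graph of pieces. Choose $N$ with $N\ge|jm|$ whenever $a^it^j$ is a syllable of one of these words in a flat piece, and $a^m$ is the label of a thick edge in that piece. Take an $N$-admissible assignment. On the pieces that are not flat, define $f$ as in the proof of Theorem \ref{thm:criterion}, so that it is injective and \eqref{eq:tight} holds. On a flat piece set $f(a)=x_a$ and $f(t)=y$. Extend $f$ to the universal group using (A1).

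Let $s=a^it^j$ be one of the syllables above, and let $\psi(e)=a^m$ with $e$ thick. If $j\ne0$, then $f(s)^m=x_e^iy^{jm}\notin K(x_e)$, so $f(s)\notin K(x_e)$. If $j=0$ and $m\nmid i$, then again $f(s)\notin K(x_e)$, because (A2) and Lemma \ref{lem:basic}(4) give $\gen{x_a}\cap K(x_e)=\gen{x_e}$. We also see that $f(s)\ne1$ whenever $s\ne1$. By Proposition \ref{prop:twist}, the twisted homomorphism $f'$ kills no element of $\Sigma$.
\end{proof}

\begin{thm}\label{thm:universal}
There is an algorithm that, given two GBS graphs, decides whether $H$ discriminates $G$. If a standard graph of $G$ has no flat vertex, then $H$ discriminates $G$ if and only if $G$ embeds in $H$.
\end{thm}
\begin{proof}
The groups $\bbZ$ and $\bbZ^2$ are discriminated by every $H$. For the other solvable groups $G$, discrimination is equivalent to embedding by Lemma \ref{lem:piece}. So let $G$ be non-solvable. If there is no flat vertex, then $N$-admissible means admissible, and the second claim follows.

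For the first claim, we express the condition of Proposition \ref{prop:discriminate} in Presburger arithmetic. Let $\Pi$ be the set of primes dividing labels of $\Gamma$ or $\Delta$. By Proposition \ref{prop:invariants} and \eqref{eq:foreign}, every point $x$ has $B(x)\subseteq\Pi$. Moreover, largeness, $B(x)$ and $\alpha(x)$ depend only on the direction of $x$ and the $\Pi$-part of its exponent, and they are effectively definable.

Consider a flat vertex with generator $a$. If $\alpha(x_a)=2$, then an element $y\in Z(x_a)$ independent from $x_a$ has infinite order modulo each $K(x_e)$. If $\alpha(x_a)=1$, then $\gen{x_a,y}$ is cyclic for all $y\in Z(x_a)$, and we may replace $y$ by a generator of this group. So it suffices to consider points $y$ and integers $j$ with $y^j\sim x_a$. For a thick edge with label $a^m$, put $l=jm$. We need the order $o$ of $y$ modulo $K(y^l)$.

This order is the least positive divisor $i$ of $l$ with $Z(y^i)=Z(y^l)$. By Lemma \ref{lem:basic}(4), for a prime $p$ we have $Z(y^h)=Z(y^{hp})$ if and only if $p\notin B(y^{hp})$. Hence, for $i\mid l$,
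\[
Z(y^i)=Z(y^l)\iff p\notin B(y^{hp})\ \text{ for all $h\geq1$ and $p\in\Pi$ with $i\mid h$ and $hp\mid l$}.
\]
By minimality, every prime dividing $o$ lies in $B(y^o)\subseteq\Pi$. The displayed formula shows that $o$ does not change when $j$ and the exponent of $y$ are replaced by their $\Pi$-parts. We may therefore restrict all exponents to $\Pi$-numbers, and then $o$ is a definable function of them.

A family of positive $\Pi$-numbers tends to infinity exactly when their numbers of prime factors, counted with multiplicity, do. So we have to decide the following sentence: for every $n$ there is an assignment satisfying (A1) and (A2) such that, at each flat vertex, either $\alpha(x_a)=2$, or there are $y$ and $j$ as above for which all the orders $o$ have at least $n$ prime factors. This is a computable sentence of Presburger arithmetic.
\end{proof}

A standard graph obtained from a tree is again a tree, so it has no flat vertex. Thus Theorem \ref{thm:universal} recovers the result of \cite{Dud20}. The next example shows that this result does not extend to all GBSs.

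\begin{prop}\label{prop:example}
The groups
\[
H=\gen{a,b,t\mid tat^{-1}=a^2,\ a^3=b^3},\qquad G=\gen{H,c,s\mid c^3=a^3,\ scs^{-1}=c}
\]
are universally equivalent, but $G$ does not embed in $H$.
\end{prop}
\begin{proof}
Both graphs are standard. The loops are thin, and the other edges are thick with $P(e)=\{2,3\}$. The only flat vertex is that of $c$. The assignment $x_a=x_c=a$, $x_b=b$ satisfies (A1) and (A2). The element $t^{-j}at^j\in Z(a)$ has order $3\cdot2^j$ modulo $K(a^3)=\gen{a^3}$. So $H$ discriminates $G$. Since $H\le G$, the two groups are universally equivalent.

Suppose that there is an admissible assignment. Steps in $H$ preserve the $3$-adic valuation of exponents. By Proposition \ref{prop:invariants}(2), the condition $3\in B(x_c^3)$ forces the exponent of $x_c$ to be coprime to $3$. By Proposition \ref{prop:invariants}(3), the condition $\alpha(x_c)\ge2$ forces it to be divisible by $3$. This is a contradiction.
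\end{proof}

\begin{remark*}
The non-isomorphic groups $\BS(2,3)$ and $\BS(4,6)$ embed in each other, by \cite{Lev15}, so they are universally equivalent. The assertion in \cite{CK10} that universally equivalent Baumslag--Solitar groups are isomorphic therefore needs further hypotheses. We have not used it.
\end{remark*}

\section{Additional considerations and questions}\label{sec:questions}

Our algorithm finds a semilinear description of conjugacy by enumeration, so it gives no upper bound on complexity.

\begin{question}
Is the embedding problem for GBSs in EXPSPACE?
\end{question}

In the proof of Theorem \ref{thm:criterion}, the pieces are solvable and their embeddings are easy to describe. For graphs of free groups with cyclic edge groups, the pieces would include one-ended hyperbolic groups.

\begin{question}
Is the embedding problem decidable for graphs of free groups with cyclic edge groups?
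\end{question}

Section \ref{sec:universal} is restricted to GBSs. A non-injective homomorphism from a vertex group $\bbZ^2$ can send several directions into one cyclic group. This imposes additive relations on the exponents, which the affine representation does not capture.

\begin{question}
Is universal equivalence decidable for tubular groups?
\end{question}

\begin{thebibliography}{ACK25}
\bibitem[AC26]{AC26} D. Ascari and A. Caraceni, \emph{The isomorphism problem for random generalized Baumslag--Solitar groups with many edges}, arXiv:2607.18853.
\bibitem[ACK25]{ACK25} D. Ascari, M. Casals-Ruiz and I. Kazachkov, \emph{On the isomorphism problem for cyclic JSJ decompositions: vertex elimination}, arXiv:2507.16482.
\bibitem[Bau62]{Bau62} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962).
\bibitem[Cas15]{Cas15} M. Casals-Ruiz, \emph{Embeddability and universal theory of partially commutative groups}, arXiv:1506.03261.
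\bibitem[CF08]{CF08} M. Clay and M. Forester, \emph{On the isomorphism problem for generalized Baumslag--Solitar groups}, Algebr. Geom. Topol. 8 (2008), 2289--2322.
\bibitem[CK10]{CK10} M. Casals-Ruiz and I. Kazachkov, \emph{Two remarks on first-order theories of Baumslag--Solitar groups}, arXiv:1002.2658.
\bibitem[CM87]{CM87} M. Culler and J. Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc. London Math. Soc. 55 (1987).
\bibitem[Dud15]{Dud15} F. A. Dudkin, \emph{On the embedding problem for generalized Baumslag--Solitar groups}, J. Group Theory 18 (2015).
\bibitem[Dud20]{Dud20} F. A. Dudkin, \emph{Universal equivalence of generalized Baumslag--Solitar groups}, Algebra i Logika 59 (2020), 529--541.
\bibitem[Dud22]{Dud22} F. A. Dudkin, \emph{Mutual embeddings of right-angled Artin groups and generalized Baumslag--Solitar groups}, Sib. \`Elektron. Mat. Izv. 19 (2022), 809--814.
\bibitem[ES69]{ES69} S. Eilenberg and M. P. Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra 13 (1969).
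\bibitem[For06]{For06} M. Forester, \emph{Splittings of generalized Baumslag--Solitar groups}, Geom. Dedicata 121 (2006).
\bibitem[GL26]{GL26} R. D. Gray and A. Levine, \emph{Undecidable Diophantine problems in generalisations of one-relator groups}, arXiv:2605.30535.
\bibitem[GS66]{GS66} S. Ginsburg and E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. 16 (1966).
\bibitem[Lev15]{Lev15} G. Levitt, \emph{Quotients and subgroups of Baumslag--Solitar groups}, J. Group Theory 18 (2015); arXiv:1308.5122.
\bibitem[MM82]{MM82} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982).
\bibitem[Pau89]{Pau89} F. Paulin, \emph{The Gromov topology on $\mathbb R$-trees}, Topology Appl. 32 (1989).
\bibitem[Sel01]{Sel01} Z. Sela, \emph{Diophantine geometry over groups I: Makanin--Razborov diagrams}, Publ. Math. IH\'ES 93 (2001).
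\bibitem[Ser77]{Ser77} J.-P. Serre, \emph{Arbres, amalgames, $\mathrm{SL}_2$}, Ast\'erisque 46 (1977).
\bibitem[Wei16]{Wei16} A. Wei\ss, \emph{A logspace solution to the word and conjugacy problem of generalized Baumslag--Solitar groups}, Contemp. Math. 677 (2016).
\end{thebibliography}

\end{document}
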